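\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Pe}{\mathit{Pe}}
\newcommand{\Nu}{\mathit{Nu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bn}{\hat{\boldsymbol{n}}}
\newcommand{\be}{\hat{\boldsymbol{e}}}
\DeclareMathOperator{\dist}{dist}

\title{The optimal scaling of a two-fluid heat exchanger\\ with its pumping power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A heat exchanger passes heat from a hot stream to a cold one across walls that keep the two apart. We determine, up to constant factors, the largest rate $\Nu$ at which heat can be exchanged in a three-dimensional box with viscous pumping power $\Pe^2$, when the walls may have any shape and topology. For large $\Pe$ it is of order $\Pe/(\log\Pe)^{3/2}$. The upper bound holds for all incompressible flows, steady or not, and requires no regularity of the walls. It rests on a sharpening of the logarithmic cutoff for Sobolev functions. The matching lower bound is attained by steady Stokes flows through four interlaced networks of branching pipes. Equivalently, the least power needed to exchange heat at the rate $\Nu$ is of order $\Nu^2(\log\Nu)^3$.
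\end{abstract}

\section{Introduction}

How much heat two streams can exchange at a given pumping cost is a basic question of thermal design. It arises in radiators and recuperators and, with a solute in place of heat, in gills and dialysis machines. Narrow passages bring the streams close together but resist the flow, while wide ones are cheap to pump through but exchange little. Topology optimization now searches for the best compromise over very general wall shapes \cite{Feppon,Hoghoj,Kawabe}. Such computations do not say how far a design is from the best possible one, or how the best performance grows with the power supplied.

When the walls are prescribed and only the flow is optimized, much is known. Write $\Pe^2$ for the non-dimensional viscous dissipation and $\Nu$ for the rate of heat transfer. In the wall-to-wall problem of Hassanzadeh, Chini and Doering \cite{HCD}, every flow between parallel plates obeys $\Nu\lesssim\Pe^{2/3}$. Branching flows attain this rate up to logarithms in two dimensions \cite{TD,DT}, and without logarithms in three \cite{Kumar}. For a single coolant pumped through a straight planar channel, Alben found optimized flows with $\Nu\sim\Pe^{2/5}$ \cite{Alben17}. Walls and flows have since been optimized together in the plane, with $\Nu\sim\Pe^{2/3}$ reported for wall-to-wall transport \cite{Alben24} and $\Nu\sim\Pe^{0.49}$ for through-flow \cite{PA}.

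A separate line of work assumes that the channels are networks of tubes obeying Poiseuille's law, and optimizes their dimensions \cite{Murray,Bejan,WBE}. Two papers of this kind are the closest to ours. Farr and Mao \cite{FM} minimized the pumping power of a counter-current exchanger within a family of designs in which a layer of fine pipes is folded into a fractal surface and fed by branching networks. Bernot, Caselles and Morel \cite{BCM} showed that an infinite tree of Poiseuille tubes cannot irrigate a positive volume with finite power. These results suggest that branching helps and that it has a price. They leave open whether another geometry, or a flow that is not Poiseuille, could do better. We know of no earlier determination of the optimal rate over all geometries, nor of a bound uniform in the walls that improves on the elementary $\Nu\lesssim\Pe$. This paper finds the optimal rate in three dimensions.

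Our model is as follows. Let $\Omega=(0,1)^3$, and fix four disjoint closed discs $I_+,O_+,I_-,O_-$, each in the interior of a face of $\Omega$. These \emph{ports} are the inlets and outlets of the hot ($+$) and cold ($-$) streams. A \emph{design} consists of
\begin{itemize}
\item two disjoint open sets $\Omega_+,\Omega_-\subset\Omega$, the channels, the rest of $\Omega$ being solid;
\item a measurable conductivity $\kappa(x)$, equal to one in the channels, with $\kappa$ and $1/\kappa$ positive and bounded;
\item divergence-free velocities $\bu_\pm\in L^\infty_{\rm loc}([0,\infty);H^1(\Omega;\R^3))$ that vanish a.e.\ outside $\Omega_\pm$ and on $\partial\Omega\setminus(I_\pm\cup O_\pm)$, with $\bu_\pm\cdot\bn\le0$ on $I_\pm$ and $\bu_\pm\cdot\bn\ge0$ on $O_\pm$.
\end{itemize}
Here $\bn$ is the outer unit normal. Membership in $H^1(\Omega)$ encodes the no-slip condition at the walls, which may be arbitrarily rough and arbitrarily thin. With $\bu=\bu_++\bu_-$, the temperature solves
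\begin{equation}\label{e:heat}
\begin{cases}
\partial_tT+\bu\cdot\nabla T=\nabla\cdot(\kappa\nabla T)&\text{in }\Omega,\\
(\bu T-\kappa\nabla T)\cdot\bn=\pm\,\bu\cdot\bn&\text{on }I_\pm,\\
\kappa\nabla T\cdot\bn=0&\text{on the rest of }\partial\Omega,
\end{cases}
\end{equation}
starting from data with $|T|\le1$. These are Danckwerts' conditions \cite{Danckwerts}: the box is insulated, and the streams arrive at temperatures $\pm1$. The hot stream gives up heat at the rate
\[
J(t)=\int_{O_+}(1-T)\,\bu\cdot\bn .
\]
The performance and the cost of a design are the long-time averages
\[
\Nu=\limsup_{\tau\to\infty}\fint_0^\tau J\,dt,\qquad
\mathcal P=\limsup_{\tau\to\infty}\fint_0^\tau\!\!\int_\Omega|\nabla\bu|^2\,dx\,dt .
\]
Our result is that, for all sufficiently large $\Pe$,
\begin{equation}\label{e:main}
\sup_{\substack{\text{designs}\\ \mathcal P\le\Pe^2}}\Nu\ \sim\ \frac{\Pe}{(\log\Pe)^{3/2}},
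\end{equation}
with constants that depend only on the ports. Freeing the walls thus raises the exponent from the $2/3$ familiar for smooth walls to $1$, at an unavoidable logarithmic cost.

Section~\ref{s:test} bounds $\Nu$ from above and below in terms of test functions. Section~\ref{s:upper} chooses the test function for an arbitrary design and proves the upper bound in \eqref{e:main} (Theorem~\ref{t:upper}). No momentum equation is used, so the bound covers turbulent, pulsating and actively stirred flows. The main step is a statement about a single function $w\ge0$ in $H^1(\Omega)$, which for us is the speed of the hot fluid. We need a cutoff $\eta$ that vanishes where $w$ does, equals one on most of the flow, and makes $\int w|\nabla\eta|$ small. The usual logarithmic cutoff across $N$ dyadic values of $w$ gives a bound of order $N^{-1}$. Lemma~\ref{l:cutoff} obtains $N^{-3/2}$.

Section~\ref{s:lower} constructs designs that match this bound (Theorem~\ref{t:lower}). They are passive: the flows are steady Stokes flows driven only through the ports, and $\kappa=1$ everywhere. The exponent can be anticipated from the usual count for trees obeying Murray's law \cite{Murray}. To exchange heat at a rate comparable to the flow rate $Q$, the streams must be brought within distance $Q^{-1/2}$ of each other throughout the box. This takes $n\sim\log Q$ generations of branching. If the generations share the volume equally, each pipe has radius $n^{-1/2}$ times its length, and each generation dissipates $n^2Q^2$. The total power is then $n^3Q^2$. The proof must also keep four space-filling networks apart, and show that the true Stokes flows send both streams to the same places. Section~\ref{s:conclusion} discusses what remains open.

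\subsection{Notation}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the ports, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Integrals without a stated domain are over $\Omega$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. The symbol $\fint$ denotes an average, and $\langle\cdot\rangle_\tau$ is the time average over $(0,\tau)$. On $\partial\Omega$ we abbreviate $u_n=|\bu\cdot\bn|$, and we set $I=I_+\cup I_-$ and $O=O_+\cup O_-$. The ball of radius $r$ about $x$ is $B(x,r)$, and $M$ is the centered Hardy--Littlewood maximal operator on $\R^3$. Standard facts on Sobolev functions and coverings can be found in \cite{EG}.

\section{Test function bounds on heat exchange}\label{s:test}

This section reduces both halves of \eqref{e:main} to the choice of a test function. We first record an energy inequality, and then derive the two bounds.

\subsection{The energy inequality}

The weak form of \eqref{e:heat} states that, for all $\zeta\in H^1(\Omega)$,
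\begin{equation}\label{e:weak}
\frac{d}{dt}\int T\zeta+\int(\kappa\nabla T-T\bu)\cdot\nabla\zeta+\int_Ou_nT\zeta=\int_{I_+}u_n\zeta-\int_{I_-}u_n\zeta .
\end{equation}
Since $H^1(\Omega)$ embeds into $L^6(\Omega)$ and $L^4(\partial\Omega)$, the bilinear form on the left is bounded on $H^1(\Omega)$. Its value at $\zeta=T$ is $\int\kappa|\nabla T|^2+\frac12\int_{\partial\Omega}u_nT^2$. Standard parabolic theory therefore gives a unique solution, which may be used as a test function, and testing with $(\pm T-1)_+$ shows that $|T|\le1$. For a steady flow with non-zero through-flow the form is coercive. In that case $\Nu$ is the value of $J$ for the unique steady solution.

\begin{lemma}\label{l:energy}
For every design and every $\tau>0$,
\[
\Big\langle\int\kappa|\nabla T|^2\Big\rangle_\tau\le2\langle J\rangle_\tau+\frac2\tau .
\]
\end{lemma}

\begin{proof}
Let $J_-=\int_{O_-}u_n(1+T)$. Each stream has equal inflow and outflow, so $\zeta=1$ in \eqref{e:weak} gives $\frac{d}{dt}\int T=J-J_-$. Next take $\zeta=T$, and use $\pm T-\frac12T^2\le\frac12$ on the inlets and $\frac12(1-T^2)\le1\mp T$ on the outlets. This gives
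\[
\frac{d}{dt}\int\frac{T^2}2+\int\kappa|\nabla T|^2\le\frac12\int_Ou_n(1-T^2)\le J+J_- .
\]
Add the two relations and average in time, noting that $-\frac12\le\frac12T^2+T\le\frac32$.
\end{proof}

\subsection{Upper and lower bounds}

The upper bound uses a cutoff supported in the hot channels.

\begin{proposition}\label{p:upper}
Let $\eta\in H^1(\Omega)$ satisfy $0\le\eta\le1$, and suppose it vanishes a.e.\ outside $\Omega_+$ and on $I_-\cup O_-$. Then, for every $\tau>0$,
\begin{equation}\label{e:upper-test}
\langle J\rangle_\tau\lesssim\frac1\tau+\|\nabla\eta\|^2+\int\langle|\bu_+|\rangle_\tau\,\big(|\nabla\eta|+1-\eta\big).
\end{equation}
\end{proposition}

\begin{remark}
For a fixed smooth channel, a cutoff across a wall layer of thickness $\delta$ makes the last two terms of order $\delta^{-1}+\delta^{1/2}\Pe$. Optimizing $\delta$ gives the exponent $2/3$, with a constant that depends on the channel.
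\end{remark}

\begin{proof}
Since $\nabla\eta=0$ a.e.\ outside $\Omega_+$, neither $\bu_-$ nor the conductivity of the solid appears when we put $\zeta=\eta$ in \eqref{e:weak}. Using also $\int\bu_+\cdot\nabla\eta=\int_{O_+}u_n\eta-\int_{I_+}u_n\eta$, we find
\[
\int_{O_+}u_n(1-T)\eta=\frac{d}{dt}\int T\eta+\int_{\Omega_+}\nabla T\cdot\nabla\eta+\int(1-T)\,\bu_+\cdot\nabla\eta .
\]
To remove the factor $\eta$ on the left, fix a Lipschitz function $0\le\chi\le1$ equal to one on $O_+$ and zero on $I_+$. Then
\[
\int_{O_+}u_n(1-T)(1-\eta)\le2\int\bu_+\cdot\nabla\big(\chi(1-\eta)\big)\lesssim\int|\bu_+|\,\big(|\nabla\eta|+1-\eta\big).
\]
Add these and average in time. By Lemma~\ref{l:energy}, the conduction term contributes at most
\[
\|\nabla\eta\|\Big(2\langle J\rangle_\tau+\frac2\tau\Big)^{1/2}\le\frac12\langle J\rangle_\tau+\frac1{2\tau}+\|\nabla\eta\|^2 .
\]
Absorbing $\frac12\langle J\rangle_\tau$ proves the claim.
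\end{proof}

The lower bound adapts to through-flow a test function estimate for the thermal dissipation due to Shaw, Thiffeault and Doering \cite{STD}. We use it in the form given by Song, Fantuzzi and Tobasco \cite{SFT}, where $\bu\cdot\nabla\xi$ is measured in a negative norm.

\begin{proposition}\label{p:lower}
Consider a steady design with $\kappa=1$ in which both streams have flow rate $\int_{I_\pm}u_n=Q>0$. Let $\xi\in H^1(\Omega)$ satisfy $\xi u_n=\pm u_n$ on $I_\pm$ and $\xi u_n=0$ on $O$. Suppose there is a constant $K$ such that
\begin{equation}\label{e:K}
\Big|\int\varphi\,\bu\cdot\nabla\xi\Big|\le Q+K\|\nabla\varphi\|\qquad\text{for all }\varphi\in H^1(\Omega)\text{ with }|\varphi|\le1 .
\end{equation}
Then
\[
\Nu\ge\frac{Q^2}{2(\|\nabla\xi\|+K)^2}.
\]
\end{proposition}

\begin{proof}
Let $T$ be the steady solution. Taking $\zeta=\xi$ in \eqref{e:weak} gives
\[
2Q=\int\nabla T\cdot\nabla\xi-\int T\,\bu\cdot\nabla\xi\le Q+(\|\nabla\xi\|+K)\|\nabla T\| ,
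\]
and $\|\nabla T\|^2\le2\Nu$ by Lemma~\ref{l:energy}.
\end{proof}

\section{Bounds on power-constrained designs}\label{s:upper}

We now choose $\eta$ in Proposition~\ref{p:upper}. As nothing is known about the walls, we build it from the speed of the flow alone. Section~\ref{ss:cutoff} constructs the cutoff, and Section~\ref{ss:bound} deduces the bound on $\Nu$.

\subsection{A sharpened logarithmic cutoff}\label{ss:cutoff}

\begin{lemma}\label{l:cutoff}
There is a number $N_0$ with the following property. For every integer $N\ge N_0$ and every non-negative $w\in H^1(\Omega)$, there is $\eta\in H^1(\Omega)$ such that $0\le\eta\le1$, $\eta$ is bounded by a constant multiple of $w$, and
\begin{equation}\label{e:cutoff}
\|\nabla\eta\|\lesssim8^N,\qquad\int w\,\big(|\nabla\eta|+1-\eta\big)\lesssim N^{-3/2}\,\|w\|_{H^1(\Omega)} .
\end{equation}
\end{lemma}

\begin{remark}
Among $N$ dyadic values of $w$, a typical one occupies a fraction $1/N$ of the volume. The logarithmic cutoff exploits only this. We gain a further $N^{-1/2}$ by cutting along spheres that are $N^{1/2}$ times larger than the value of $w$ being cut, and applying the Sobolev inequality on these spheres.
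\end{remark}

\begin{remark}
Summing over scales the volume of the holes seen from a point, as we do with the function $H$ below, is an idea from the study of boundary size in geometric function theory \cite{JM,SS,KR}. Our exponent corresponds to the sharp mean porosity estimate of Koskela and Rohde \cite{KR}. Those results are phrased in terms of the distance to a set, and we do not use them. The duality argument for $H$ is that of Fefferman and Stein \cite{FS}.
\end{remark}

\begin{proof}
If $w=0$, take $\eta=0$. Otherwise, extend $w$ to a non-negative function on $\R^3$ with comparable $H^1$-norm and with support in a fixed ball. Normalize it so that $\|w\|_{H^1(\R^3)}=1$.

\paragraph{Counting scales.}
For the $N$ indices $N<k\le2N$, define
\[
r_k=2^{-k},\qquad a_k=\frac{r_k}{\sqrt N},\qquad\alpha_k=(1+|\nabla w|)\,\omega\Big(\frac w{a_k}\Big),
\]
where $\omega(s)=\min\{s,1/s\}^{1/10}$ and $\omega(0)=0$. Summing two geometric series shows that $\sum_k\omega(w/a_k)\lesssim1$. Hence $\sum_k\alpha_k$ has $L^2(\R^3)$-norm $\lesssim1$. Put
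\[
H(x)=\sum_k\fint_{B(x,20r_k)}\alpha_k,\qquad G=M|\nabla w| .
\]
For $\varphi\ge0$, Fubini's theorem gives $\int_{\R^3}H\varphi\le\int_{\R^3}(\sum_k\alpha_k)M\varphi$. By the maximal theorem,
\begin{equation}\label{e:HG}
\|H\|_{L^2(\R^3)}+\|G\|_{L^2(\R^3)}\lesssim1 .
\end{equation}
Let $E$ be the set of Lebesgue points $z\in\Omega$ of $w$ at which
\[
w(z)\le4^{-N},\qquad H(z)\le\sqrt N,\qquad G(z)\le\sqrt N .
\]
At a Lebesgue point, $|w(z)-\fint_{B(z,R)}w|\lesssim R\,G(z)$ for all $R>0$. Therefore
\begin{equation}\label{e:crude}
\fint_{B(z,10r_k)}w\lesssim\sqrt N\,r_k\qquad\text{for }z\in E\text{ and }N<k\le2N .
\end{equation}

\paragraph{Choosing a scale at each point.}
Fix $z\in E$, and set $h_k=\fint_{B(z,10r_k)}\alpha_k$ and $H_k=\sum_{N<i\le k}h_i$. If $y\in B(z,r_k)$ and $i\le k$, then $B(z,10r_i)\subset B(y,20r_i)$. So
\begin{equation}\label{e:inherit}
H_k\le8H(y)\qquad\text{for all }y\in B(z,r_k).
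\end{equation}
Since
\[
\sum_k\frac{h_k}{(1+H_k)^{6/5}}\le\int_0^\infty\frac{ds}{(1+s)^{6/5}}=5,
\]
there is an index $k$ for which
\[
h_k\le\frac{5F}N,\qquad\text{where }F=(1+H_k)^{6/5}.
\]
Fix this $k$ and write $r=r_k=r(z)$. Taking $y=z$ in \eqref{e:inherit} shows that $1\le F\lesssim N^{3/5}$.

Let $S_s=\partial B(z,s)$. By \eqref{e:crude} and Chebyshev's inequality, there is a set of radii $\Sigma\subset(5r,10r)$ with $|\Sigma|\ge r$ such that, for $s\in\Sigma$,
\begin{equation}\label{e:slices}
\fint_{S_s}\alpha_k\lesssim\frac FN,\qquad\fint_{S_s}w\lesssim\sqrt N\,r .
\end{equation}
Discarding a null set of radii, we may assume that $w\in H^1(S_s)$, with tangential gradient bounded by $|\nabla w|$.

\paragraph{The estimate on a sphere.}
We claim that, for $s\in\Sigma$,
\begin{equation}\label{e:sphere}
\fint_{S_s}w\lesssim r\,N^{-3/2}(1+H_k)^2 .
\end{equation}
Introduce the threshold
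\[
m=\sqrt F\,a_k=r\sqrt{F/N}.
\]
We first check that $w\le m$ on at least half of $S_s$. By the second part of \eqref{e:slices}, $w\le CNa_k$ outside a quarter of the sphere. Where $m<w\le CNa_k$, we have $\alpha_k\gtrsim N^{-1/10}$. By the first part of \eqref{e:slices}, this happens on a fraction $\lesssim N^{1/10}F/N\lesssim N^{-3/10}$ of the sphere. That fraction is less than a quarter if $N_0$ is large.

Next, the definition of $\omega$ gives
\begin{equation}\label{e:weights}
w\lesssim mF^{1/20}\,\omega\Big(\frac w{a_k}\Big)\quad\text{if }w\le4m,\qquad
w^{-1/2}\le m^{-1/2}F^{1/20}\,\omega\Big(\frac w{a_k}\Big)\quad\text{if }w>m .
\end{equation}
The function $v=(\sqrt w-\sqrt m)_+$ vanishes on at least half of $S_s$. The Sobolev--Poincar\'e inequality on a two-dimensional sphere, which bounds the $L^2$-norm by the $L^1$-norm of the gradient, then yields
\[
\fint_{S_s}v^2\lesssim r^2\Big(\fint_{S_s}|\nabla v|\Big)^2\lesssim\frac{r^2}m\,F^{1/10}\Big(\frac FN\Big)^2 .
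\]
The last step used \eqref{e:slices} and the second part of \eqref{e:weights}. Where $w>4m$ we have $w\le4v^2$, and elsewhere the first part of \eqref{e:weights} applies. Thus
\[
\fint_{S_s}w\lesssim mF^{1/20}\frac FN+\frac{r^2}mF^{1/10}\Big(\frac FN\Big)^2\lesssim r\,N^{-3/2}F^{8/5}.
\]
As $F^{8/5}=(1+H_k)^{48/25}$, this proves \eqref{e:sphere}.

\paragraph{Assembling the cutoff.}
Define
\[
\psi_z(x)=\frac{|\Sigma\cap(|x-z|,\infty)|}{|\Sigma|}.
\]
This function equals one on $B(z,5r)$, vanishes outside $B(z,10r)$, and has Lipschitz constant at most $1/r\le4^N$. Its gradient is carried by the spheres $S_s$ with $s\in\Sigma$. By \eqref{e:sphere}, \eqref{e:inherit} and \eqref{e:crude},
\[
\int_{\R^3}w|\nabla\psi_z|\lesssim N^{-3/2}\int_{B(z,r)}(1+H)^2,\qquad
\int_{\R^3}w\psi_z\lesssim\sqrt N\,2^{-N}|B(z,r)| .
\]
By Vitali's lemma there are points $z_i\in E$ such that the balls $B(z_i,r(z_i))$ are disjoint and the balls $B(z_i,5r(z_i))$ cover $E$. They are finite in number, since their radii are at least $4^{-N}$. Let $\psi=\max_i\psi_{z_i}$, with $\psi=0$ if $E$ is empty. Then $\psi=1$ on $E$ and $|\nabla\psi|\le4^N$. Summing over $i$ and using \eqref{e:HG},
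\begin{equation}\label{e:psi}
\int w\,(|\nabla\psi|+\psi)\lesssim N^{-3/2}.
\end{equation}

The slow points outside $E$ are few, and an ordinary logarithmic cutoff suffices for them. Let $\beta(s)$ equal $0$ for $s\le8^{-N}$, equal $1$ for $s\ge4^{-N}$, and be affine in $\log s$ in between. Then $\beta'\le8^N$ and $s\beta'(s)\lesssim1/N$. Set
\[
\eta=(1-\psi)\,\beta(w).
\]
We have $0\le\eta\le\min\{1,8^Nw\}$ and $\|\nabla\eta\|\lesssim8^N$. Up to a null set, $(1-\psi)\nabla\beta(w)$ vanishes outside $Z=\{H>\sqrt N\}\cup\{G>\sqrt N\}$, and $|Z|\lesssim1/N$ by \eqref{e:HG}. Hence
\[
\int w(1-\psi)|\nabla\beta(w)|\lesssim\frac1N\int_Z|\nabla w|\lesssim N^{-3/2}.
\]
Finally, $w(1-\eta)\le w\psi+4^{-N}$. Combining these facts with \eqref{e:psi} gives \eqref{e:cutoff}.
\end{proof}

\subsection{Bounding the heat exchange of an arbitrary design}\label{ss:bound}

\begin{theorem}\label{t:upper}
For all sufficiently large $\Pe$, every design with $\mathcal P\le\Pe^2$ satisfies
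\[
\Nu\lesssim\frac{\Pe}{(\log\Pe)^{3/2}} .
\]
\end{theorem}

\begin{remark}
The constant does not depend on the bounds for $\kappa$. Highly conducting fins or well-placed insulation cannot change the scaling.
\end{remark}

\begin{proof}
Fix $\tau>0$ and let $w=\langle|\bu_+|^2\rangle_\tau^{1/2}$. This is the pointwise norm of an $H^1$ map from $\Omega$ into the Hilbert space $L^2(0,\tau;\R^3)$. So $w\in H^1(\Omega)$ and $|\nabla w|^2\le\langle|\nabla\bu_+|^2\rangle_\tau$. Also, $w$ vanishes a.e.\ outside $\Omega_+$ and has zero trace on the cold ports. Poincar\'e's inequality and the disjointness of the channels give
\[
\|w\|_{H^1(\Omega)}^2\lesssim\langle\|\nabla\bu\|^2\rangle_\tau .
\]
The cutoff from Lemma~\ref{l:cutoff} is bounded by a multiple of $w$, so it is admissible in Proposition~\ref{p:upper}. Since $\langle|\bu_+|\rangle_\tau\le w$,
\[
\langle J\rangle_\tau\lesssim\frac1\tau+64^N+N^{-3/2}\langle\|\nabla\bu\|^2\rangle_\tau^{1/2}.
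\]
Letting $\tau\to\infty$ gives $\Nu\lesssim64^N+N^{-3/2}\Pe$. Now take $N=\lfloor\frac1{12}\log_2\Pe\rfloor$, for which $64^N\le\Pe^{1/2}$.
\end{proof}

\section{Branched exchangers driven by Stokes flow}\label{s:lower}

We next show that Theorem~\ref{t:upper} is sharp. Call a steady velocity $\bu_\pm$ a \emph{Stokes flow} if it minimizes the dissipation among divergence-free $H^1$ fields that vanish a.e.\ outside $\Omega_\pm$ and have the same trace on $\partial\Omega$. Such a field solves the unforced Stokes equations in $\Omega_\pm$.

\begin{theorem}\label{t:lower}
For all sufficiently large $\Pe$, there is a design with $\mathcal P\le\Pe^2$ and
\[
\Nu\gtrsim\frac{\Pe}{(\log\Pe)^{3/2}} .
\]
It has $\kappa=1$, its channels are finite unions of pipes, and $\bu_+$ and $\bu_-$ are Stokes flows with a common flow rate $Q\sim\Nu$.
\end{theorem}

Section~\ref{ss:network} lays out the pipes, Section~\ref{ss:stokes} analyzes the flow through them, and Section~\ref{ss:exchange} estimates the heat exchanged. As in Kumar's branching pipe flows \cite{Kumar}, the third dimension is what lets the pipes pass one another. The construction has $n$ generations and two aspect ratios,
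\begin{equation}\label{e:ab}
a=a_0n^{-1/2},\qquad b=b_0n^{-3/4}.
\end{equation}
We choose $a_0$ first, then $b_0$, and then take $n$ large. In particular, $b\le a\le1/100$. Implicit constants do not depend on $a_0$ or $b_0$ until these have been fixed.

\subsection{Four interlaced networks}\label{ss:network}

Bisect the cube $q_0=[\frac14,\frac34]^3$ repeatedly into \emph{cells}. A cell $q$ of generation $j\in\{0,\dots,n\}$ has side $\ell(q)=\ell_j=2^{-j-1}$. Cells of generation $n$ are \emph{leaves}. Two cells are \emph{related} if they are equal, siblings, or parent and child.

The pipes follow patterns drawn in the reference cube $[0,1]^3$. Map this cube onto its four upper children by
\[
x\mapsto\tfrac12\big(x+(m_1,m_2,1)\big),\qquad m_1,m_2\in\{0,1\},
\]
and onto its four lower children by the same maps followed by reflection in the plane $x_3=\frac12$. Compose these maps, and then dilate and translate onto $q_0$. This assigns to each cell $q$ a similarity $S_q$ from $[0,1]^3$ onto $q$ that preserves the $x_2$-direction. The reference cube has four \emph{terminals}
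\[
p_i=(\tfrac12,\tfrac i5,0),\qquad i=1,\dots,4 .
\]
The index $i$ labels the four networks: hot supply ($1$), cold supply ($2$), cold return ($3$) and hot return ($4$).

\paragraph{The branching pattern.}
The $i$-th terminals of the eight children are the endpoints of the two segments
\[
[\tfrac14,\tfrac34]\times\{\tfrac i{10}+\tfrac{m_2}2\}\times\{\tfrac12\},\qquad m_2\in\{0,1\},
\]
each endpoint being shared by an upper and a lower child. The eight segments obtained as $i$ varies are disjoint. In the square $x_1=\frac12$, join $p_i$ to the midpoints of its two segments by a polygonal tree that touches the boundary of the square only at $p_i$. The four trees can be drawn one after another so as to be disjoint, because removing such a tree leaves the open square connected. Let $\Gamma_i$ be the union of the $i$-th tree and its two segments. The sets $\Gamma_i$ are connected and disjoint, and they miss the interiors of the children.

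For a cell $q$ that is not a leaf, put $\Gamma_i(q)=S_q\Gamma_i$ and $\Gamma(q)=\bigcup_i\Gamma_i(q)$. For $q=q_0$ we also include in $\Gamma_i(q_0)$ a polygonal feed line from $S_{q_0}p_i$ to the center of the corresponding port. These four lines are fixed and disjoint, lie in $\Omega\setminus q_0$ apart from their endpoints, and meet $\partial\Omega$ at right angles.

\paragraph{The leaf pattern.}
In a leaf, two nested U-shaped paths join the supplies to the returns:
\begin{align*}
U_+&:\quad p_1\to(\tfrac12,\tfrac15,\tfrac12+3b)\to(\tfrac12,\tfrac45,\tfrac12+3b)\to p_4,\\
U_-&:\quad p_2\to(\tfrac12,\tfrac25,\tfrac12)\to(\tfrac12,\tfrac35,\tfrac12)\to p_3 .
\end{align*}
Their horizontal bars run side by side at distance $3b$. For a leaf $q$, put $U_\pm(q)=S_qU_\pm$ and $\Gamma(q)=U_+(q)\cup U_-(q)$, and let $\Gamma_i(q)$ be the vertical segment issuing from $S_qp_i$.

Once the patterns are thickened, early pipes will overlap some much smaller cells. The next lemma discards these cells.

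\begin{lemma}\label{l:prune}
If $a_0$ is small enough, there is a family of \emph{active} cells that contains at least half of the leaves, and whose other members are exactly the ancestors of these leaves, with the following property. For active cells $q$ and $q'$, let $d=10a\max\{\ell(q),\ell(q')\}$. Then
\begin{align}
\dist(\Gamma_i(q),\Gamma_{i'}(q'))&\ge d\qquad\text{if }i\ne i',\label{e:sep1}\\
\dist(\Gamma(q),\Gamma(q'))&\ge d\qquad\text{if $q$ and $q'$ are unrelated.}\label{e:sep2}
\end{align}
\end{lemma}

\begin{proof}
For related cells, the sets in \eqref{e:sep1} are disjoint and occur in finitely many configurations up to similarity. The only dependence on $b$ is in the lengths of the vertical segments of a leaf, which stay between $\frac12$ and $\frac35$ of its side. So \eqref{e:sep1} holds for related cells once $a$ is small. It remains to arrange \eqref{e:sep2}.

Let $q$ and $q'$ be unrelated, with $\ell(q')\le\ell(q)$, and let $\hat q$ be the parent of $q'$. The pattern $\Gamma(q')$ touches $\partial q'$ only at terminals, which are interior to $\hat q$. Hence it lies in $\hat q$ at distance at least $c\,\ell(q')$ from $\partial\hat q$, for a fixed $c>0$. On the other hand, $\hat q$ either lies in a child of $q$ or has interior disjoint from $q$. In both cases $\Gamma(q)$ misses the interior of $\hat q$. Therefore
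\begin{equation}\label{e:sep0}
\dist(\Gamma(q),\Gamma(q'))\ge c\,\ell(q').
\end{equation}

Call a cell $q'$ \emph{blocked} if there is a cell $q$ with
\[
c\,\ell(q')<10a\,\ell(q)\qquad\text{and}\qquad\dist(q',\Gamma(q))<10a\,\ell(q).
\]
All cells blocked by a given $q$ lie within distance $Ca\,\ell(q)$ of $\Gamma(q)$, so they cover a volume $\lesssim a^2\ell(q)^3$. Summing over all $q$, the blocked cells cover a volume $\lesssim na^2=a_0^2$. Fix $a_0$ so that this is at most $|q_0|/2$. Declare active the leaves that lie in no blocked cell, together with their ancestors.

If $q$ and $q'$ are active and unrelated with $\ell(q')\le\ell(q)$, then \eqref{e:sep2} follows from \eqref{e:sep0} when $c\,\ell(q')\ge10a\,\ell(q)$. Otherwise it holds because $q'$ is not blocked.
\end{proof}

From now on all cells are active. Let $L$ be the number of leaves, so that $8^n/2\le L\le8^n$. If $q$ is not a leaf, its $i$-th \emph{pipe} is the open $a\ell(q)$-neighborhood of $\Gamma_i(q)$ in $\Omega$. If $q$ is a leaf, its two \emph{capillaries} are the open $b\ell_n$-neighborhoods of $U_\pm(q)$. We define
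\begin{align*}
\Omega_+&=\text{the union of the pipes with $i=1,4$ and the capillaries around the paths $U_+(q)$},\\
\Omega_-&=\text{the union of the pipes with $i=2,3$ and the capillaries around the paths $U_-(q)$}.
\end{align*}

We record three consequences of Lemma~\ref{l:prune}. They also use the fact that the patterns of the parent and siblings of a leaf miss the interior of that leaf.
\begin{enumerate}
\item[(i)] Pipes from different networks are disjoint, and a pipe or capillary can only meet those of related cells. This stays true if all radii are doubled.
\item[(ii)] Even with doubled radii, a capillary meets pipes, or capillaries of other leaves, only within distance $9a\ell_n$ of its two terminals. Near the $i$-th terminal it meets only pipes of network $i$ and the $i$-th end of a capillary in the mirror-image leaf.
\item[(iii)] The channels $\Omega_+$ and $\Omega_-$ are disjoint. In each of them, removing one cross-section from the bar of every capillary separates the supply pipes from the return pipes.
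\end{enumerate}
The \emph{core} of a capillary consists of the three straight circular cylinders left after removing the portions of its axis within $10a\ell_n$ of an end or a corner. By (ii), the core meets no other part of the channel. Its total length is $\lambda_\pm\ell_n$, where $\lambda_\pm\sim1$ is the same for all leaves.

\subsection{Dividing the flow among the leaves}\label{ss:stokes}

Pruning destroys the symmetry between the leaves, so the Stokes flows need not divide evenly. We correct for this by making the capillaries so narrow that they carry almost all of the resistance. By \eqref{e:ab}, this costs only a constant factor in power.

For an admissible $\bu_\pm$ with flow rate $Q$, let $\Phi_\pm(q)$ be its flux along the capillary in the leaf $q$. By incompressibility and (ii), this flux is the same through a.e.\ cross-section of the core. By (iii),
\begin{equation}\label{e:sum}
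\sum_q\Phi_\pm(q)=Q .
\end{equation}

\begin{lemma}\label{l:stokes}
If $b_0$ is small enough and $n$ is large enough, then for every $Q>0$ there are admissible Stokes flows $\bu_\pm$ with flow rate $Q$ such that
\begin{equation}\label{e:stokes}
\|\nabla\bu\|^2\lesssim Q^2b^{-4},\qquad\sum_q|\Phi_+(q)-\Phi_-(q)|\le Q .
\end{equation}
\end{lemma}

\begin{proof}
We treat the hot stream; the cold one is the same.

\paragraph{The resistance of a capillary.}
Let $D$ be a disc of radius $r$ centered at the origin, and let $f\in H^1_0(D)$. Since $\int_Df=\int_D\nabla f\cdot\nabla\frac{r^2-|y|^2}4$, the Cauchy--Schwarz inequality gives
\[
\int_D|\nabla f|^2\ge\frac8{\pi r^4}\Big(\int_Df\Big)^2 .
\]
Apply this to the axial velocity on the cross-sections of the cores. Every admissible flow satisfies
\begin{equation}\label{e:R}
\|\nabla\bu_+\|^2\ge R\sum_q\Phi_+(q)^2,\qquad R=\frac{8\lambda_+\ell_n}{\pi(b\ell_n)^4}.
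\end{equation}
Note that $R/L\sim b^{-4}$.

\paragraph{A comparison flow.}
Fix a smooth, radial probability density $\rho$, compactly supported in the open unit ball, whose planar marginal $\bar\rho(y)=\int_\R\rho(y,s)\,ds$ satisfies
\[
\int_{\R^2}|\nabla\bar\rho|^2\le\frac98\cdot\frac8\pi .
\]
Such a density exists. The density proportional to $(1-|x|^2)_+^{1/2}$ has marginal $\frac2\pi(1-|y|^2)_+$, whose Dirichlet integral is $8/\pi$, and we may shrink and mollify it slightly. Write $\rho_r=r^{-3}\rho(\cdot/r)$.

We use two building blocks. The first is associated with a polygonal path from $x$ to $x'$ having boundedly many segments and length $\lesssim\ell$, where $\ell\ge r$. Convolve the unit tangent measure of the path with $\rho_r$. The resulting field is supported in the $r$-neighborhood of the path and has divergence $\rho_r(\cdot-x)-\rho_r(\cdot-x')$. Its gradient is $\lesssim r^{-3}$, so its dissipation is $\lesssim\ell r^{-4}$. Away from ends and corners, it is a parallel flow with profile $r^{-2}\bar\rho(\cdot/r)$.

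The second block changes the radius from $r$ to $r'\le r$. It is the radial field $\nabla\Delta^{-1}(\rho_r-\rho_{r'})$ on $\R^3$. By Newton's theorem it is supported in $B(0,r)$, and its dissipation is $\|\rho_r-\rho_{r'}\|_{L^2(\R^3)}^2\lesssim(r')^{-3}$.

For each leaf, follow network $1$ from the inlet through the ancestors of the leaf, then follow $U_+$, and return to the outlet through network $4$. Prolong this route straight beyond the two ports. Replace each stage by the first block, with the radius of the corresponding pipe or capillary. At each terminal, insert the second block with the sign that cancels the divergence. Multiply by $Q/L$, sum over the leaves and restrict to $\Omega$. This gives a smooth admissible field $\bv$ with flow rate $Q$.

On the cores $\bv$ is a parallel flow with flux $Q/L$ per capillary, so its dissipation there is at most $\frac98RQ^2/L$. Elsewhere, (i) allows us to add the contributions of the cells, up to a constant factor. A cell of generation $j<n$ carries flux at most $8^{n-j}Q/L\le2\cdot8^{-j}Q$. The whole of that generation therefore contributes
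\[
\lesssim8^j\,(8^{-j}Q)^2\,\frac{\ell_j}{(a\ell_j)^4}\lesssim\frac{Q^2}{a^4}.
\]
The parts of the capillaries outside the cores, together with the changes of radius at their ends, contribute
\[
\lesssim L\Big(\frac QL\Big)^2\Big(\frac{a\ell_n}{(b\ell_n)^4}+\frac1{(b\ell_n)^3}\Big)\lesssim\frac{aQ^2}{b^4}.
\]
Since $na^{-4}=(b_0/a_0)^4b^{-4}$ and $R/L\sim b^{-4}$, we obtain
\[
\|\nabla\bv\|^2\le\Big(\frac98+C\Big(\frac{b_0}{a_0}\Big)^4+Ca\Big)\frac{RQ^2}L\le\frac54\,\frac{RQ^2}L ,
\]
provided $b_0$ is small and $n$ is large.

\paragraph{The Stokes flow.}
Let $\bu_+$ be the Stokes flow with the same trace as $\bv$. It exists because it minimizes a coercive quadratic functional over a closed affine subspace of $H^1$. Then $\|\nabla\bu_+\|^2\le\frac54RQ^2/L\lesssim Q^2b^{-4}$. By \eqref{e:R} and \eqref{e:sum},
\[
\sum_q\Big(\Phi_+(q)-\frac QL\Big)^2=\sum_q\Phi_+(q)^2-\frac{Q^2}L\le\frac{Q^2}{4L}.
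\]
The Cauchy--Schwarz inequality gives $\sum_q|\Phi_+(q)-Q/L|\le Q/2$. Adding the same bound for the cold stream proves \eqref{e:stokes}.
\end{proof}

\subsection{Estimating the heat exchange}\label{ss:exchange}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Take $\kappa=1$, and let $\bu_\pm$ be the flows of Lemma~\ref{l:stokes} with $Q=4^n$. We apply Proposition~\ref{p:lower} with a test function that is $\pm1$ in the supplies, is $0$ in the returns, and changes along the flow only where the two capillaries run side by side.

For a set $A$, write
\[
g_{A,r}=\min\{1,(2-\dist(\cdot,A)/r)_+\}.
\]
This equals one within distance $r$ of $A$ and vanishes beyond distance $2r$. For a leaf $q$, let $Y_q$ be the interval of $x_2$-values that corresponds to $[0.45,0.55]$ in the reference cube. Let $\vartheta_q(x_2)$ equal one to the left of $Y_q$, vanish to its right, and be affine on $Y_q$. Define $\xi_+$ as the maximum of the functions
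\[
g_{\Gamma_1(q),\,a\ell(q)}\quad(q\text{ not a leaf})\qquad\text{and}\qquad\vartheta_q\,g_{U_+(q),\,b\ell_n}\quad(q\text{ a leaf}).
\]
Define $\xi_-$ in the same way from $\Gamma_2$ and $U_-$, and put $\xi=\xi_+-\xi_-$.

Recall that $U_+(q)$ and $U_-(q)$ are $3b\ell_n$ apart. Together with (i) and (ii), this shows that $\xi_\pm$ vanishes on $\Omega_\mp$. On $\Omega_\pm$, it equals one in the supply pipes, zero in the return pipes, and $\vartheta_q$ in the capillary of the leaf $q$. In particular, $\xi$ has the required values at the ports. A function in the above list that belongs to a cell of generation $j$ has Dirichlet integral $\lesssim\ell_j$, whatever its radius. Hence
\begin{equation}\label{e:xi}
\|\nabla\xi\|^2\lesssim\sum_{j=0}^n8^j\ell_j\lesssim4^n .
\end{equation}

It remains to verify \eqref{e:K}. For $y\in Y_q$, let $D_q(y)$ be the disc of radius $4b\ell_n$ in the plane $x_2=y$ centered on the bar of $U_-(q)$. It contains the cross-sections of both capillaries, and it meets no other channel. For $\varphi\in H^1(\Omega)$ with $|\varphi|\le1$,
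\[
-\int\varphi\,\bu\cdot\nabla\xi=\sum_q\fint_{Y_q}\int_{D_q(y)}\varphi\,(\bu_+-\bu_-)\cdot\be_2\,dA\,dy ,
\]
where $\be_2$ is the unit vector along $x_2$. Split $\varphi$ on each disc into its mean and the remainder. The means are at most one in absolute value, so by \eqref{e:stokes} they contribute at most
\[
\sum_q|\Phi_+(q)-\Phi_-(q)|\le Q .
\]
For the remainders, apply Poincar\'e's inequality to $\varphi$ on $D_q(y)$, and to $\bu_\pm$ on the cross-sections of the capillaries, at whose rims they vanish. Each inner integral is then
\[
\lesssim(b\ell_n)^2\,\|\nabla\varphi\|_{L^2(D_q(y))}\|\nabla\bu\|_{L^2(D_q(y))}.
\]
Since $|Y_q|=\ell_n/10$, the Cauchy--Schwarz inequality and \eqref{e:stokes} bound the total contribution of the remainders by
\[
Cb^2\ell_n\|\nabla\bu\|\,\|\nabla\varphi\|\lesssim\ell_nQ\,\|\nabla\varphi\| .
\]
So \eqref{e:K} holds with $K\lesssim\ell_nQ\lesssim2^n$. Proposition~\ref{p:lower} and \eqref{e:xi} now give
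\[
\Nu\gtrsim\frac{Q^2}{4^n}=Q .
\]
As $J\le2Q$, in fact $\Nu\sim Q=4^n$.

By \eqref{e:stokes} and \eqref{e:ab}, the power satisfies $\mathcal P\le C_1n^316^n$ for a constant $C_1$. Given a large $\Pe$, choose the largest $n$ with $C_1n^316^n\le\Pe^2$. Then $n\sim\log\Pe$ and $4^n\sim\Pe/(\log\Pe)^{3/2}$, which completes the proof.
\end{proof}

\section{Conclusion}\label{s:conclusion}

We studied the exchange of heat between two incompressible streams in a box, optimizing over the walls as well as the flows. Theorems~\ref{t:upper} and~\ref{t:lower} together prove \eqref{e:main}. In terms of the least power needed to reach a given large rate of exchange $J_0$, they say that
\[
\inf_{\Nu\ge J_0}\mathcal P\sim J_0^2(\log J_0)^3 .
\]
The factor $J_0^2$ is the cost of pushing enough fluid through the ports. The factor $(\log J_0)^3$ is the cost of distributing it, and it is the one that Poiseuille trees predict. Our upper bound shows that no other geometry, wall material or stirring protocol lowers it by more than a constant. In turn, the construction shows that the exponent $3/2$ in Lemma~\ref{l:cutoff} cannot be increased.

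Several questions remain. We have not tried to optimize constants, and we do not know whether $\Nu\,(\log\Pe)^{3/2}/\Pe$ converges for optimal designs. Our exchangers transfer a fixed positive fraction of the available heat; it would be useful to know how the power grows as this fraction approaches one. Their finest walls and channels have size $\Pe^{-1/2}$ up to logarithms, so a minimum feature size will eventually change the law. The construction also neglects inertia. Theorem~\ref{t:upper} applies at every Reynolds number, but we have not shown that it is attained by solutions of the Navier--Stokes equations at a fixed Prandtl number.

Finally, both proofs use three dimensions. The upper bound relies on the Sobolev inequality on two-dimensional spheres, and the construction needs pipes that pass one another. In the plane, two streams cannot cross, and the optimal law may well have a different power.

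\end{document}
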